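\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\mathrm d^{\times}}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{On the archimedean zeta integral for the symmetric square $L$-function on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the archimedean Bump--Ginzburg integral for every $n$: on minimal $K$-types it equals $L(s,\Pi,\Sym^2)/L(ns,\omega^2)$, for all irreducible principal series of $GL_n(\R)$ and all irreducible spherical principal series of $GL_n(\C)$. We also show that every irreducible generic representation of these groups has a $K$-finite weak test vector, contrary to an expectation of Humphries and Jo \cite{HJ}.
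\end{abstract}

\section{Introduction}

Let $F$ be $\R$ or $\C$, let $n\ge 2$, and let $\Pi$ be an irreducible generic representation of $G=GL_n(F)$ with central character $\omega$. The local zeta integral of Bump and Ginzburg \cite{BG} is
\begin{equation}\label{def_Z}
Z(s,W,\phi,f)=\int_{\mathcal ZU\backslash G} W(g)\,\ell(\theta_n(g)\phi)\,\ell'(f_s(g))\,\dd g .
\end{equation}
Here $W$ is a Whittaker function of $\Pi$, $\theta_n$ is the exceptional representation of the double cover of $G$, $f_s$ is a section induced from $\theta_{n-1}$, and $\ell,\ell'$ are semi-Whittaker functionals. The definitions are recalled in Section \ref{results}. Over a $p$-adic field with $p$ odd, the integral with unramified data equals
\begin{equation}\label{quotient}
\frac{L(s,\Pi,\Sym^2)}{L(ns,\omega^2)}.
\end{equation}
We ask whether the same value is attained at an archimedean place by explicit vectors which are finite under the maximal compact subgroup $K$.

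The integral \eqref{def_Z} generalizes those of Shimura \cite{Shimura} for $n=2$ and of Patterson and Piatetski-Shapiro \cite{PPS} for $n=3$, and it was developed further in \cite{Takeda,Yamana}. For other Rankin--Selberg integrals the corresponding question has a long history. Bump \cite{Bump} conjectured that an archimedean integral over a full torus behaves like its unramified counterpart. Stade \cite{Stade01,Stade02} proved this for spherical representations of $GL_n\times GL_{n-1}$ and $GL_n\times GL_n$, and for the exterior square integral of Bump and Friedberg. Non-spherical principal series were treated in \cite{Ishii,IM}, and spherical integrals for orthogonal and symplectic groups in \cite{IS13,IS26}. For the symmetric square the case $n=2$ is classical, but we know of no evaluation for $n\ge3$.

In fact, a negative answer was anticipated. Jo \cite{Jo} proved that $p$-adic newforms are \emph{weak test vectors} for \eqref{def_Z}: they produce the symmetric square factor of the unramified representation $\Pi_{\rm ur}$ which has the same standard $L$-factor as $\Pi$. Humphries and Jo \cite{HJ} solved the archimedean weak test vector problem for several other integrals. However, they list \eqref{def_Z} among the integrals for which they expect no $K$-finite weak test vector, even for unramified representations \cite[Section 1.3]{HJ}. A further difficulty was pointed out by Takeda \cite{Takeda}: the proof that $\ell$ is unique does not carry over from $p$-adic to archimedean fields.

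This paper makes three contributions. First, we compute the semi-Whittaker function on the lowest $K$-type of $\theta_n$, and obtain along the way the uniqueness of $\ell$ at real places. Second, we prove that the minimal $K$-types give exactly \eqref{quotient} when $\Pi$ is any irreducible principal series of $GL_n(\R)$ or any irreducible spherical principal series of $GL_n(\C)$. The main step is a birational change of variables, which turns the integral into a first order recursion in $n$ with gamma function coefficients. Third, we solve the weak test vector problem with $K$-finite vectors for every irreducible generic $\Pi$, over both fields.

\section{Results}\label{results}

Set $\nu=[F:\R]$, $\kappa=\nu\pi$, $|x|_F=|x|^\nu$ and $\psi(x)=\exp(2\pi\ii\operatorname{Tr}_{F/\R}x)$. We use the self-dual measure on $F$ and the measure $\dx t=2\nu\,\dd t/t$ on $(0,\infty)$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ we have, for $\re(s)>0$,
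\begin{equation}\label{gamma}
\int_0^\infty e^{-\kappa t^2}|t|_F^{s}\,\dx t=\Gamma_F(s),\qquad
\int_0^\infty e^{-2\kappa t}|t|_F^{s}\,\dx t=2^{1-\nu s}\Gamma_F(2s).
\end{equation}
We will need the following subgroups of $G_n=GL_n(F)$, and we often omit the index $n$:
\begin{itemize}
\item $U_n$ is the upper unipotent subgroup, with the character $\psi_U(u)=\psi(\sum_j u_{j,j+1})$;
\item $A_n$ is the group of positive diagonal matrices, with $\dx a=\prod_j\dx a_j$ and $\delta_n(a)=\prod_j|a_j|_F^{n+1-2j}$;
\item $K_n$ is $O(n)$ if $F=\R$ and $U(n)$ if $F=\C$;
\item $\mathcal Z$ is the group of positive scalars if $F=\R$ and of all scalars if $F=\C$.
\end{itemize}
The group $G_{n-1}$ is embedded in the upper left corner of $G_n$.

Suppose that $F=\R$. Let $\widetilde G$ be the double cover of Kazhdan and Patterson \cite{KP}. A tilde denotes the preimage of a subgroup, and we identify $UA$ with its unique lift. Let $S$ be an irreducible module over the Clifford algebra with Hermitian generators $\gamma_1,\dots,\gamma_n$, which anticommute and have square $1$. Thus $\dim S=2^{\lfloor n/2\rfloor}$. We write $\gamma(x)=\sum x_j\gamma_j$, and $\gamma_I$ for the product of the $\gamma_j$, $j\in I$, in increasing order. A spin representation $\tau$ of $\widetilde K$ is a genuine unitary representation on $S$ such that
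\begin{equation}\label{spin}
\tau(k)\gamma(x)\tau(k)^{-1}=\det(k)\gamma(kx),\qquad \tau(E_{jl}-E_{lj})=\tfrac12\gamma_j\gamma_l\quad(j\neq l),
\end{equation}
where $E_{jl}$ are the matrix units in the Lie algebra. There is one spin representation if $n$ is even, and there are two if $n$ is odd. The restriction of $\tau$ to $\widetilde K_{n-1}$ is the sum of all spin representations of that group, each taken once. For even $n$ the two summands are the eigenspaces of $\gamma_1\cdots\gamma_{n-1}$. When $F=\C$ the cover splits, and we take $\widetilde G=G$, $S=\C$ and $\tau=1$.

Consider the space of smooth functions $\phi:\widetilde G\to S$ with $\phi(uamg)=\delta(a)^{1/4}\tau(m)\phi(g)$ for all $u\in U$, $a\in A$ and diagonal $m\in\widetilde K$. The exceptional representation $\theta_n$ is its unique irreducible subrepresentation \cite{KP}. It contains the lowest $\widetilde K$-type (see \cite{ABPTV} for $F=\R$), which consists of the functions
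\[
\phi_v(uak)=\delta(a)^{1/4}\tau(k)v,\qquad v\in S.
\]
Let $R_n$ be the set of positive integers among $n-1,n-3,\dots$. A semi-Whittaker functional is a non-zero continuous linear form $\ell$ on $\theta_n$ such that
\[
\ell(\theta_n(u)\phi)=\psi\Big(\sum_{j\in R_n}u_{j,j+1}\Big)\ell(\phi),\qquad u\in U.
\]
Such functionals exist, see \cite{BG,Takeda}.

\begin{proposition}\label{prop_semi}
The functional $\ell$ is unique up to a scalar. There is a non-zero $\lambda\in S^*$ such that
\begin{equation}\label{semi}
\ell(\theta_n(a)\phi_v)=\lambda(v)\,\delta(a)^{1/4}\exp\Big(-2\kappa\sum_{j\in R_n}\frac{a_j}{a_{j+1}}\Big),\qquad a\in A,\ v\in S.
\end{equation}
If $F=\R$, then $\lambda\gamma_j\gamma_{j+1}=\ii\lambda$ for all $j\in R_n$.
\end{proposition}

\begin{proof}
Let $F=\R$. For $x\in\R^n$ and $v\in S$ define
\[
T(x,v)=\sum_{l=1}^n\theta_n(xe_l^T+e_lx^T)\,\phi_{\gamma_lv}.
\]
This does not depend on the orthonormal basis $(e_l)$, so \eqref{spin} gives $\theta_n(k)T(x,v)=\det(k)T(kx,\tau(k)v)$ for $k\in\widetilde K$.

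For the moment, let $\ell$ be any continuous functional which transforms under $U$ by a character. Let $\chi_j$ be the derivative of this character along $E_{j,j+1}$, and put $\chi_0=\chi_n=0$. Define $Q(a)\in S^*$ by $Q(a)v=\ell(\theta_n(a)\phi_v)$. For $j<l$ we write $E_{jl}+E_{lj}=2E_{jl}-(E_{jl}-E_{lj})$. The first term acts through the character, and the second through \eqref{spin}. Since $\gamma_j\gamma_l\gamma_l=\gamma_j$ and $\gamma_l\gamma_j\gamma_l=-\gamma_j$ for $l\ne j$, we get
\begin{equation}\label{dirac}
\begin{split}
\tfrac12\,\ell(\theta_n(a)T(e_j,v))={}&\Big(a_j\partial_j-\frac{n+1-2j}{4}\Big)Q(a)\gamma_jv\\
&+\chi_j\frac{a_j}{a_{j+1}}Q(a)\gamma_{j+1}v+\chi_{j-1}\frac{a_{j-1}}{a_j}Q(a)\gamma_{j-1}v .
\end{split}
\end{equation}
Apply this first to $\ell(\phi)=v'(\phi(1))$, where $v'\in S^*$. Then all $\chi_j$ vanish and $Q=\delta^{1/4}v'$, so the right-hand side is zero. Hence every $T(x,v)$ vanishes at the identity. By equivariance it vanishes on $\widetilde K$, and therefore $T(x,v)=0$.

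Now let $\ell$ be a semi-Whittaker functional, so that $\chi_j=2\pi\ii$ for $j\in R_n$ and $\chi_j=0$ otherwise. By \eqref{dirac}, the function $H=\delta^{-1/4}Q$ satisfies
\[
a_j\partial_jH=-a_{j+1}\partial_{j+1}H=2\pi\frac{a_j}{a_{j+1}}\,H\cdot\ii\gamma_j\gamma_{j+1},\qquad j\in R_n,
\]
and also $\partial_1H=0$ if $n$ is odd. The operators $\ii\gamma_j\gamma_{j+1}$, $j\in R_n$, are $\lfloor n/2\rfloor$ commuting involutions. Each $\gamma_j$, $j\in R_n$, changes the sign of exactly one of them, so their joint eigenspaces are one-dimensional. The component of $H$ in such an eigenspace is a constant times $\exp(2\pi\sum_{j\in R_n}\pm a_j/a_{j+1})$, where the signs are the eigenvalues. As $\ell$ is continuous, $H$ has moderate growth, and only the component with all eigenvalues $-1$ can be non-zero. This proves \eqref{semi} and the relations for $\lambda$, which determine $\lambda$ up to a scalar. Finally, $\lambda$ determines $\ell$ on all vectors $\theta_n(uak)\phi_v$, and these span a dense subspace. So $\lambda\neq0$ and $\ell$ is unique.

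Let $F=\C$. Then $\theta_n$ is an irreducible unitary representation, induced from a character of the parabolic subgroup of type $(\lceil n/2\rceil,\lfloor n/2\rfloor)$. The uniqueness of $\ell$ is a case of the theorem of \cite{AGS} that an irreducible unitary representation has a unique degenerate Whittaker functional of the type given by its depth sequence, here $(2,2,\dots)$. Thus $\ell$ is obtained by restricting $\phi$ to the product of the $GL_2$ blocks in positions $(j,j+1)$, $j\in R_n$, and applying the Jacquet functional of this product. On each block the spherical Whittaker function is a non-zero multiple of $yK_{1/2}(4\pi y)$, that is, of $y^{1/2}e^{-4\pi y}$, where $y=a_j/a_{j+1}$. This gives \eqref{semi}.
\end{proof}

We turn to the Whittaker functions of principal series. Fix $0\le r\le n$, with $r=0$ if $F=\C$. Let $\varepsilon_j=1$ for $j\le r$ and $\varepsilon_j=0$ for $j>r$, and put $\varepsilon_{jl}=|\varepsilon_j-\varepsilon_l|$. For $\mu\in\C^n$ let $\Pi_{\mu,r}$ be the principal series with characters $\operatorname{sgn}^{\varepsilon_j}|\cdot|_F^{\mu_j}$, induced from the lower triangular subgroup. Every irreducible principal series of $GL_n(\R)$ is of this form, and
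\[
L(s,\Pi_{\mu,r},\Sym^2)=\prod_{j\le l}\Gamma_F(s+\mu_j+\mu_l+\varepsilon_{jl}),\qquad
L(ns,\omega^2)=\Gamma_F\Big(ns+2\sum_j\mu_j\Big).
\]
For a rectangular matrix $X$ let $\Lambda(X)$ be the matrix of its $r\times r$ minors, with $\Lambda=1$ if $r=0$. Then $\Lambda(XY)=\Lambda(X)\Lambda(Y)$. We put
\[
\Phi(X)=e^{-\kappa\|X\|^2}\Lambda(X),\qquad \|X\|^2=\sum|X_{jl}|^2 .
\]
We work with row vectors indexed by $r$-element sets. The sum of the entries of such a vector $y$ is denoted by $\langle y\rangle$, and $\mathbf e$ is the unit vector with index $\{1,\dots,r\}$. The minimal $K$-type $\bigwedge^r\C^n$ of $\Pi_{\mu,r}$ is spanned by the entries of
\[
\xi_\mu(\bar uak)=\delta(a)^{-1/2}\prod_j|a_j|_F^{\mu_j}\;\mathbf e\Lambda(k),
\]
where $\bar u$ is lower unipotent. Define
\begin{equation}\label{def_W}
W_\mu(g)=\prod_{j<l}\Gamma_F(1+\mu_l-\mu_j+\varepsilon_{jl})\int_U\xi_\mu(ug)\psi_U(u)\,\dd u .
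\end{equation}
The integral converges absolutely for $\re(\mu_1)<\dots<\re(\mu_n)$ and continues to an entire function of $\mu$, see \cite{Jacquet}. If $\Pi_{\mu,r}$ is irreducible, the gamma factors are finite, and the functions $W_\mu(g)w$, $w\in\bigwedge^r\C^n$, form the minimal $K$-type of its $\psi_U^{-1}$-Whittaker model.

Next we introduce two bidiagonal matrices. For $a\in A_n$ and $b\in A_{n-1}$, the matrix $M(a,b)$ has size $(n-1)\times n$. For $b,c\in A_m$, the matrix $N(b,c)$ has size $m\times m$. Their non-zero entries are
\[
M_{jj}=\frac{a_j}{b_j},\quad M_{j,j+1}=\frac{b_j}{a_{j+1}},\qquad\qquad N_{jj}=\frac{b_j}{c_j},\quad N_{j,j-1}=\frac{c_{j-1}}{b_j}.
\]
Define $\Psi_\mu(a)=|a|_F^{\mu_1}$ for $n=1$. For $n\ge2$ and $r<n$ put $\mu'=(\mu_1,\dots,\mu_{n-1})$ and
\begin{equation}\label{def_Psi}
\Psi_\mu(a)=\int_{A_{n-1}}\Big|\frac{\det a}{\det b}\Big|_F^{\mu_n}\Psi_{\mu'}(b)\,\Phi(M(a,b))\,\dx b .
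\end{equation}
For $r=n$ let $\Psi_\mu$ be the same scalar function as for $r=0$. By induction, these integrals converge locally uniformly in $\mu\in\C^n$ and grow at most polynomially in the $a_j^{\pm1}$. For real $\mu$ all entries of the integrand are non-negative. For $z\in\C$ and $t>0$ we have
\begin{equation}\label{homog}
\Psi_{\mu+(z,\dots,z)}(a)=|\det a|_F^{z}\,\Psi_\mu(a),\qquad \Psi_\mu(ta)=|t|_F^{\mu_1+\dots+\mu_n}\Psi_\mu(a).
\end{equation}

For $r=0$, the next proposition consists of Givental's formula \cite{Givental} and the Baxter operator identity of \cite{GLO}; see also \cite{IS13}. Recursions of this kind for minimal $K$-types were developed by Ishii and Miyazaki \cite{IM} from Jacquet's Godement sections \cite{Jacquet}. We give a proof by the same method, because the exact phases will matter.

\begin{proposition}\label{prop_whit}
Let $D_n=\operatorname{diag}(\ii,\ii^2,\dots,\ii^n)$.
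\begin{itemize}
\item[(i)] There is a constant $C_0\neq0$, independent of $\mu$, such that $W_\mu(a)=C_0\,\delta(a)^{1/2}\Psi_\mu(a)\Lambda(D_n)$ for $a\in A_n$.
\item[(ii)] If $\mu_1<\dots<\mu_n$ and $z>-\mu_1$ are real, then for $c\in A_n$
\[
\int_{A_n}\Big|\frac{\det b}{\det c}\Big|_F^{z}\Psi_\mu(b)\,\Phi(N(b,c))\,\dx b=\prod_{j=1}^n\Gamma_F(z+\mu_j+\varepsilon_j)\;\Psi_\mu(c).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We use two elementary facts. First, a minor is an affine function of each matrix entry. Hence, for real $t$, integrating $\Phi(X)\psi(tx)$ over one entry $x$ of $X$ replaces $x$ by $t$ in the exponential and by $\ii t$ in $\Lambda(X)$. Second, if $h=pk\in G_m$, where $p$ is triangular with positive diagonal and $k\in K_m$, then for a suitable Haar measure
\begin{equation}\label{haar}
|\det h|_F^{(m-1)/2}\,\dd h=\delta_m(\operatorname{diag}p)^{\mp1/2}\prod_j\dx p_{jj}\prod\dd p_{jl}\;\dd k .
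\end{equation}
The last product is over the free off-diagonal entries, and the upper sign is for upper triangular $p$.

We prove (i) by induction, the case $n=1$ being trivial. The case $r=n$ follows from the case $r=0$ by twisting with $\operatorname{sgn}\det$, so let $r<n$. By analytic continuation we may take $\re(\mu_1)<\dots<\re(\mu_n)$. Put
\[
\xi^\sharp(g)=|\det g|_F^{\mu_n+\frac{n-1}2}\int_{G_{n-1}}\xi_{\mu'}(h^{-1})\,\Phi((h,0)g)\,|\det h|_F^{\mu_n+\frac n2}\,\dd h .
\]
A change of variables in $h$ shows that $\xi^\sharp$ transforms like $\xi_\mu$ under $\bar ua$ on the left, and clearly it does so under $K$ on the right. To find $\xi^\sharp(1)$, write $h=kp$ with $p$ lower triangular and use the transpose of \eqref{haar}. Since $\mathbf e\Lambda((p,0))=p_{11}\cdots p_{rr}\,\mathbf e$, we obtain
\[
\xi^\sharp=\prod_{j<n}\Gamma_F(1+\mu_n-\mu_j+\varepsilon_j)\;\xi_\mu .
\]
We insert this into \eqref{def_W}. Fubini's theorem applies, because $\|\Phi(X)\|$ is bounded by a multiple of $e^{-\kappa\|X\|^2/2}$, and the same computation then bounds the inner integral by a multiple of the spherical vector with parameter $\re(\mu)$. Integrating over $U_{n-1}$ and writing $h^{-1}\in U_{n-1}bK_{n-1}$, we find that $W_\mu(a)$ is a positive constant times
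\[
|\det a|_F^{\mu_n+\frac{n-1}2}\int_{A_{n-1}}\int_{U}W_{\mu'}(b)\,\Phi\big((b^{-1},0)ua\big)\,\psi_U(u)\,\frac{\dd u\,\dx b}{|\det b|_F^{\mu_n+n/2}\,\delta_{n-1}(b)} .
\]
The matrix $X=(b^{-1},0)ua$ has diagonal entries $a_j/b_j$ and zeros below them. In terms of its remaining entries,
\[
\dd u=\prod_{j<l}|b_j/a_l|_F\,\dd X_{jl},\qquad \psi_U(u)=\psi\Big(\sum_jX_{j,j+1}b_j/a_{j+1}\Big).
\]
Integration over these entries gives $e^{-\kappa\|M\|^2}\Lambda(D_{n-1}^{-1}MD_n)$, where $M=M(a,b)$. Moreover,
\[
|\det a|_F^{\frac{n-1}2}|\det b|_F^{-\frac n2}\prod_{j<l}|b_j/a_l|_F=\delta_n(a)^{1/2}\delta_{n-1}(b)^{1/2}.
\]
The induction hypothesis and \eqref{def_Psi} now give (i).

For (ii) we start from the identity
\[
\int_G\xi_\mu(gh)\,\Phi(h^T)\,|\det h|_F^{z+\frac{n-1}2}\,\dd h=\prod_j\Gamma_F(z+\mu_j+\varepsilon_j)\;\xi_\mu(g).
\]
Both sides have the same transformation laws, and at $g=1$ they agree by \eqref{haar} with lower triangular $p$. By Fubini's theorem, justified as before, the identity also holds with $W_\mu$ in place of $\xi_\mu$. Take $g=c$ and use \eqref{haar} with upper triangular $p$, writing $p_{jj}=b_j/c_j$. Then
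\[
W_\mu(cp)=\psi\Big(-\sum_jp_{j,j+1}c_j/b_{j+1}\Big)W_\mu(b).
\]
Integration over the off-diagonal entries of $p$ gives $e^{-\kappa\|N\|^2}\Lambda(D_n^{-1}ND_n)$, where $N=N(b,c)$. We substitute (i) on both sides and cancel $C_0\delta(c)^{1/2}$ and $\Lambda(D_n)$ to get (ii).
\end{proof}

The following identity is the core of the paper. For $a\in A_n$ let
\[
V_n(a)=\frac{a_1}{a_2}+\dots+\frac{a_{n-1}}{a_n}+a_n .
\]

\begin{proposition}\label{prop_torus}
If $\re(\mu_j)>0$ for all $j$, then
\begin{equation}\label{torus}
\int_{A_n}\langle\Psi_\mu(a)\rangle\, e^{-2\kappa V_n(a)}\,\dx a=2^{\,n-\nu\sum_j\mu_j}\prod_{j\le l}\Gamma_F(\mu_j+\mu_l+\varepsilon_{jl}),
\end{equation}
and, with $a_n=1$,
\begin{equation}\label{torus2}
\int_{A_{n-1}}\langle\Psi_\mu(a)\rangle\exp\Big(-2\kappa\sum_{j=1}^{n-1}\frac{a_j}{a_{j+1}}\Big)\dx a=2^{n-1}\,\frac{\prod_{j\le l}\Gamma_F(\mu_j+\mu_l+\varepsilon_{jl})}{\Gamma_F(2\sum_j\mu_j)} .
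\end{equation}
Both integrals converge absolutely for each entry of $\Psi_\mu$.
\end{proposition}

\begin{proof}
Denote the left-hand side of \eqref{torus} by $J_n(\mu)$. Assume first that $0<\mu_1<\dots<\mu_n$. All integrands are then non-negative, so we may integrate in any order. The case $n=1$ is \eqref{gamma}, and the statement for $r=n$ is the same as for $r=0$. So let $n\ge2$ and $r<n$, and insert \eqref{def_Psi} into $J_n(\mu)$.

For fixed $b\in A_{n-1}$ we replace $a\in A_n$ by new variables $c\in A_{n-1}$ and $t>0$. Put $t_1=a_1$, define successively
\begin{equation}\label{change}
\frac1{c_j}=\frac{t_j}{b_j^2}+\frac1{a_{j+1}},\qquad t_{j+1}=a_{j+1}-c_j,\qquad j=1,\dots,n-1,
\end{equation}
and let $t=t_n$. Each step $(t_j,a_{j+1})\mapsto(c_j,t_{j+1})$ is a bijection of $(0,\infty)^2$, with inverse
\begin{equation}\label{inverse}
t_j=\frac{b_j^2\,t_{j+1}}{c_j(c_j+t_{j+1})},\qquad a_{j+1}=c_j+t_{j+1}.
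\end{equation}
In logarithmic coordinates the Jacobian matrix of \eqref{inverse} has rows $(-1-q,\,q)$ and $(q,\,1-q)$, where $q=c_j/a_{j+1}$. Its determinant is $-1$, hence $\dx a=\dx c\,\dx t$. Multiplying the relations $t_{j+1}/t_j=c_ja_{j+1}/b_j^2$, we get
\begin{equation}\label{inv1}
\frac{\det a}{\det b}=t\,\frac{\det b}{\det c}.
\end{equation}

Now we compare $M=M(a,b)$ with $N=N(b,c)$. Add a zero column on the left of $N$ and set $c_0=0$. Then both matrices have size $(n-1)\times n$, and row $j$ has entries $x_j,y_j$ in columns $j,j+1$, where
\[
(x_j,y_j)=\Big(\frac{a_j}{b_j},\frac{b_j}{a_{j+1}}\Big)\ \text{ for }M,\qquad (x_j,y_j)=\Big(\frac{c_{j-1}}{b_j},\frac{b_j}{c_j}\Big)\ \text{ for }N.
\]
Since $a_j=c_{j-1}+t_j$, formula \eqref{change} says that the row sums $x_j+y_j$ are the same for the two matrices. So are the products $y_jx_{j+1}$, which equal $b_j/b_{j+1}$.

Summing the squares of the row sums and adding $2a_n=2c_{n-1}+2t$, we obtain
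\begin{equation}\label{inv2}
\|M\|^2+2V_n(a)=\|N\|^2+2V_{n-1}(c)+2t .
\end{equation}
Next, fix a set $I$ of $r$ rows. The minors with these rows are the coefficients of $\bigwedge_{j\in I}(x_je_j+y_je_{j+1})$. In the expansion of this product, a term vanishes exactly when it contains both $y_j$ and $x_{j+1}$ for some $j$, and every other term has its basis vectors in increasing order. By inclusion--exclusion, the sum of these minors is
\[
\sum_{\mathcal P}(-1)^{|\mathcal P|}\prod_{\{j,j+1\}\in\mathcal P}y_jx_{j+1}\prod_{j\in I\setminus\bigcup\mathcal P}(x_j+y_j),
\]
where $\mathcal P$ runs over the families of disjoint pairs $\{j,j+1\}\subset I$. This expression is the same for $M$ and $N$. Therefore
\begin{equation}\label{inv3}
\langle \Psi_{\mu'}(b)\Lambda(M)\rangle=\langle \Psi_{\mu'}(b)\Lambda(N)\rangle .
\end{equation}

By \eqref{inv1}, \eqref{inv2} and \eqref{inv3}, the variable $t$ separates:
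\begin{multline*}
J_n(\mu)=\int_0^\infty e^{-2\kappa t}|t|_F^{\mu_n}\,\dx t\\
\times\int_{A_{n-1}}e^{-2\kappa V_{n-1}(c)}\Big\langle\int_{A_{n-1}}\Big|\frac{\det b}{\det c}\Big|_F^{\mu_n}\Psi_{\mu'}(b)\Phi(N(b,c))\,\dx b\Big\rangle\,\dx c .
\end{multline*}
Formula \eqref{gamma} and Proposition \ref{prop_whit}(ii) give the recursion
\[
J_n(\mu)=2^{1-\nu\mu_n}\,\Gamma_F(2\mu_n)\prod_{j<n}\Gamma_F(\mu_j+\mu_n+\varepsilon_j)\;J_{n-1}(\mu').
\]
As $\varepsilon_n=0$, we have $\varepsilon_j=\varepsilon_{jn}$. Induction proves \eqref{torus} in the cone $0<\mu_1<\dots<\mu_n$.

Let $\mu$ be any vector with positive entries, and let $\mu^0$ lie in this cone. The function $x\mapsto J_n(\mu^0+x(\mu-\mu^0))$ is the two-sided Laplace transform of a positive measure. Near $x=0$ it agrees with the right-hand side of \eqref{torus}, which is analytic in a neighbourhood of $[0,1]$. By Landau's theorem, a finite endpoint of the interval of convergence of such a transform is a singular point. Hence $J_n(\mu)$ is finite. The entries of $\Psi_\mu$ are dominated by those of $\Psi_{\re(\mu)}$, so we have absolute convergence and analyticity whenever all $\re(\mu_j)>0$, and \eqref{torus} holds there by continuation. Finally, \eqref{torus2} follows by integrating out the scalar matrices in \eqref{torus}, using \eqref{homog} and \eqref{gamma}.
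\end{proof}

\noindent{\bf Remark 1.}
The idea of proving identities for Whittaker functions by volume-preserving birational maps comes from O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ}, who obtained Stade's formulas in this way; see also \cite{BOZ}. For $r=0$, formula \eqref{torus} is formally a limit of Kawanaka's identity for Macdonald polynomials, proved in \cite{LSW}. Our proof does not use this limit.

\medskip

We can now specify the data in \eqref{def_Z}, following the formulation of \cite{Yamana}. Let $S',\tau',\phi'_v,\ell',\lambda'$ denote the objects attached to $\theta_{n-1}$. A section is a smooth function $f_s$ on $\widetilde G$, with values in $\theta_{n-1}$, such that
\begin{equation}\label{section}
f_s(zuhg)=\omega(z)^{-1}|\det h|_F^{\frac s2+\frac14}\,\theta_{n-1}(h)f_s(g)
\end{equation}
for $z\in\mathcal Z$, $h\in\widetilde G_{n-1}$ and $u$ in the unipotent radical of type $(n-1,1)$. The variable used in \cite{Yamana} is $2s-1$. The function $W$ lies in the $\psi_U^{-1}$-Whittaker model of $\Pi$. Since $\{1,\dots,n-1\}$ is the disjoint union of $R_n$ and $R_{n-1}$, the integrand of \eqref{def_Z} is a function on $\mathcal ZU\backslash G$.

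Let $\tau^*=\tau^\vee\otimes\det^r$, which is a spin representation on $S^*$. Choose a non-zero $\widetilde K_{n-1}$-map $\varpi:S^*\to S'$; it is unique up to a scalar. For $v'\in S^*$ let $f^{v'}$ be the section given by
\[
f^{v'}_s(k)=\phi'_{\varpi(\tau^*(k)v')},\qquad k\in\widetilde K .
\]

\begin{theorem}\label{thm_main}
Let $\Pi=\Pi_{\mu,r}$ be an irreducible principal series of $GL_n(\R)$ or an irreducible spherical principal series of $GL_n(\C)$. There is a non-zero trilinear form $C$ on $\bigwedge^r\C^n\times S\times S^*$, independent of $s$ and $\mu$, such that
\[
Z(s,W_\mu w,\phi_v,f^{v'})=C(w,v,v')\,\frac{L(s,\Pi,\Sym^2)}{L(ns,\omega^2)} .
\]
The integral converges absolutely when $\re(s+2\mu_j)>0$ for all $j$.
\end{theorem}

\begin{proof}
Define $v_0\in S$ by $v'(v_0)=\lambda'(\varpi v')$ for all $v'\in S^*$. As $\varpi$ is onto, $v_0\neq0$. In \eqref{def_Z} write $g=ak$ with $a\in A_{n-1}$ and $\dd g=\delta_n(a)^{-1}\dx a\,\dd k$. On $A_{n-1}$ we have $\delta_n(a)=\delta_{n-1}(a)|\det a|_F$. Hence Propositions \ref{prop_semi} and \ref{prop_whit}(i) give
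\begin{equation}\label{reduced}
Z=C_0\int_{A_{n-1}}\Psi_\mu(a)\Lambda(D_n)y\;|\det a|_F^{s/2}\exp\Big(-2\kappa\sum_{j=1}^{n-1}\frac{a_j}{a_{j+1}}\Big)\dx a,
\end{equation}
where $y$ is the column vector
\[
y=\int_{\widetilde K}\lambda(\tau(k)v)\;(\tau^*(k)v')(v_0)\;\Lambda(k)w\;\dd k .
\]
It is enough to show that all entries of $\Lambda(D_n)y$ are equal, and that their common value is a non-zero trilinear form in $(w,v,v')$. Indeed, by \eqref{homog}, the integral \eqref{reduced} is then a multiple of \eqref{torus2} with $\mu_j+s/2$ in place of $\mu_j$. If $F=\C$ there is nothing to check, so let $F=\R$.

Identify $S\otimes S^*$ with $\operatorname{End}(S)$. Under conjugation by $\tau$, this space is the sum of the irreducible and pairwise inequivalent representations $\bigwedge^j\C^n\otimes\det^j$, spanned by the $\gamma_I$ with $|I|=j$. Here $0\le j\le n$ if $n$ is even. If $n$ is odd, the indices $j$ and $n-j$ give the same subspace, which is counted once. It follows that the $\widetilde K$-invariant vectors in $\bigwedge^r\C^n\otimes\tau\otimes\tau^*$ are the multiples of $\sum_{|I|=r}e_I\otimes\gamma_I$. Let $B(w,v,v')$ be the coefficient of this tensor in the $\widetilde K$-average of $w\otimes v\otimes v'$. Then $B$ is a non-zero trilinear form, and
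\[
y_I=B(w,v,v')\,\beta_I,\qquad\text{where }\ \beta_I=\lambda(\gamma_Iv_0).
\]
Proposition \ref{prop_semi}, applied to $\theta_n$ and to $\theta_{n-1}$, gives
\begin{equation}\label{eigen}
\lambda\gamma_j\gamma_{j+1}=\ii\lambda\quad(j\in R_n),\qquad \gamma_j\gamma_{j+1}v_0=-\ii v_0\quad(j\in R_{n-1}).
\end{equation}
The minus sign appears because the Lie algebra acts on $S^*$ by the negative transpose.

Suppose that $j\in I$ and $j+1\notin I$, and let $I'$ be obtained from $I$ by replacing $j$ with $j+1$. Then $\gamma_j\gamma_{j+1}\gamma_{I'}=\gamma_I$ and $\gamma_I\gamma_j\gamma_{j+1}=\gamma_{I'}$. We use the first relation if $j\in R_n$ and the second if $j\in R_{n-1}$. In both cases \eqref{eigen} gives $\beta_{I'}=-\ii\beta_I$. The matrix $\Lambda(D_n)$ is diagonal, with entries $\prod_{j\in I}\ii^{\,j}$. Therefore all entries of $\Lambda(D_n)y$ are equal.

It remains to show that $\beta_I\ne0$, and we do this for every $I\subset\{1,\dots,n\}$. By \eqref{eigen}, the number $|\beta_I|$ does not change when $I$ is replaced by its symmetric difference with any pair $\{j,j+1\}$. Let $m$ be the largest odd integer not exceeding $n$. Then $v_0$ is an eigenvector of $\gamma_1\cdots\gamma_m$. For odd $n$ this operator is a scalar. For even $n$ the vector $v_0$ lies in the image of the transpose of $\varpi$, which is one of the two irreducible $\widetilde K_{n-1}$-summands of $S$. So $|\beta_I|$ is also unchanged by symmetric difference with $\{1,\dots,m\}$, and hence it does not depend on $I$. Since the $\gamma_I$ span $\operatorname{End}(S)$ and $\lambda,v_0$ are non-zero, no $\beta_I$ vanishes.
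\end{proof}

Now let $\Pi$ be an arbitrary irreducible generic representation of $GL_n(F)$. Its standard $L$-factor can be written as
\[
L(s,\Pi)=\prod_{j=1}^n\Gamma_F(s+\mu_j),\qquad \re(\mu_1)\le\dots\le\re(\mu_n).
\]
From now on we take $r=0$. Put $\Pi_{\rm ur}=\Pi_{\mu,0}$, and let $\omega_{\rm ur}$ be its central character. We need the following result from the archimedean newform theory of Humphries \cite{Humphries} and Humphries and Jo \cite{HJ}:

\begin{quote}
The Whittaker model of $\Pi$ contains a function $W^\circ$, the newform, which is right $K_{n-1}$-invariant, generates an irreducible $K$-module $\sigma$, and coincides on $G_{n-1}$ with the spherical Whittaker function of $\Pi_{\rm ur}$.
\end{quote}

\noindent For our ordering of $\mu$ the gamma factors in \eqref{def_W} are finite, so we may normalize $W^\circ$ by $W^\circ=W_\mu$ on $A_{n-1}$.

Take the $K$-invariant inner product on $\sigma$ for which $W^\circ$ has length one, and set
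\[
\eta(k)=\dim(\sigma)\,\overline{(\sigma(k)W^\circ,W^\circ)} .
\]
Choose a unit vector $v\in S$ whose components in the irreducible $\widetilde K_{n-1}$-summands of $S$ have equal length, and let $v'=(\,\cdot\,,v)\in S^*$. The function $\eta$ is $K_{n-1}$-invariant on both sides, and $\eta(zk)=\omega(z)^{-1}\eta(k)$ for scalar $z\in K$. Hence
\[
f^\circ_s(k)=\eta(k)\,\phi'_{\varpi(\tau^*(k)v')},\qquad k\in\widetilde K,
\]
extends by \eqref{section} to a $\widetilde K$-finite section.

\begin{theorem}\label{thm_weak}
Let $\Pi$ be any irreducible generic representation of $GL_n(\R)$ or $GL_n(\C)$. There is a constant $C\neq0$ such that, for $\re(s)$ large enough,
\[
Z(s,W^\circ,\phi_v,f^\circ)=C\,\frac{L(s,\Pi_{\rm ur},\Sym^2)}{L(ns,\omega_{\rm ur}^2)} .
\]
In particular, $\Pi$ has a $K$-finite weak test vector for the Bump--Ginzburg integral.
\end{theorem}

\begin{proof}
Absolute convergence for large $\re(s)$ follows from \eqref{semi} and the moderate growth of $W^\circ$. We write $g=ak$ as in the proof of Theorem \ref{thm_main}. The integral over $\widetilde K$, which was $W_\mu(a)y$ there, is now
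\[
\int_{\widetilde K}W^\circ(ak)\,\eta(k)\,\lambda\big(\tau(k)P\tau(k)^{-1}v_0\big)\,\dd k ,
\]
where $P=v\otimes v'$ is the orthogonal projection onto $\C v$. The function $W^\circ(ak)\eta(k)$ is right $K_{n-1}$-invariant, so we may replace $P$ by its average over $\widetilde K_{n-1}$. The summands of $S$ are inequivalent and have equal dimension. By Schur's lemma and the choice of $v$, this average is the scalar $1/\dim S$. Schur orthogonality gives $\int_K\eta(k)\sigma(k)W^\circ\,\dd k=W^\circ$. Thus the integral above equals
\[
\frac{\lambda(v_0)}{\dim S}\,W^\circ(a)=\frac{\lambda(v_0)}{\dim S}\,W_\mu(a),\qquad a\in A_{n-1}.
\]
We have $\lambda(v_0)\ne0$: this is clear for $F=\C$, and for $F=\R$ it is the number $\beta_\varnothing$ from the previous proof. So we arrive at \eqref{reduced} with $r=0$ and a non-zero scalar $y$, and \eqref{torus2} finishes the proof.
\end{proof}

\noindent{\bf Remark 2.}
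For $F=\R$ and odd $n$ it is customary to include $-1$ in $\mathcal Z$. For the data in both theorems the integrand of \eqref{def_Z} is invariant under $-1$, so this only changes the constants.

\medskip

\noindent{\bf Remark 3.}
Suppose that $\Pi$ has a discrete series block, or that $F=\C$ and $\Pi$ is not spherical. Then Theorem \ref{thm_weak} gives the factor of $\Pi_{\rm ur}$, as the weak test vector problem requires, and we do not claim that \eqref{quotient} itself is attained. We have also not treated the twisted exceptional representations of \cite{Takeda}.

\end{document}
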